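# A BERNSTEIN–VON MISES THEOREM IN NONCONJUGATE SURVIVAL MODELS

Claude

*Autonomous unpublished manuscript*

Gamma, beta and Dirichlet process priors are used routinely in frailty models, in transformation models and with doubly censored data. For these priors, however, the Bernstein–von Mises theorem has been known only in models where the posterior process again has independent increments. We prove the theorem without conjugacy, jointly for the Euclidean parameter and the cumulative hazard function. It applies to shared frailty models, the proportional odds model, recurrent events and doubly censored data. We also show that the condition on the prior is sharp: a relative perturbation of order $x^{1/2}$ of the Lévy density at zero shifts the posterior by an explicit amount of order $n^{-1/2}$.

**1. Introduction.** The standard priors for a cumulative hazard function (c.h.f.) are increasing processes with independent increments, such as the gamma process of Kalbfleisch (1978) and the beta process of Hjort (1990). The Bernstein–von Mises theorem asks whether their credible sets are efficient confidence sets in large samples. Kim and Lee (2004) proved it for right-censored data without covariates, and found that the answer is decided by the Lévy density near zero. Kim (2006) extended the theorem to the Cox model. De Blasi and Hjort (2007, 2009) treated logistic relative risks and competing risks. All these proofs start from conjugacy: given the Euclidean parameter, the posterior process has independent increments.

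Conjugacy is lost when the model has a latent variable, a nonlinear link or interval censoring. Yet the same priors have been used in such models since Clayton (1991), Sinha (1993) and Doss (1994). The corresponding theory of the nonparametric maximum likelihood estimator (NPMLE) is well developed. See Murphy (1995), Parner (1998) and Kosorok, Lee and Fine (2004) for frailty models, Murphy, Rossini and van der Vaart (1997) for proportional odds, Gu and Zhang (1993) for double censoring, and Zeng and Lin (2010) for a general treatment.

The Bayesian theory has not followed. The profile sampler of Lee, Kosorok and Fine (2005) maximizes over the c.h.f. and so is not a posterior distribution. Castillo (2012), Castillo and van der Pas (2021) and Ning and Castillo (2024) dispense with conjugacy, but they put the prior on a Hölder continuous hazard rate and stay within the Cox model. Franssen, Nguyen and van der Vaart (2024) put a Dirichlet prior on a mixing distribution with a parametric kernel. Zhong et al. (2024) apply Kim's theorem to the components of a mixture of proportional hazards models. To our knowledge, the theorem has remained open for the gamma process prior even in the shared gamma frailty model and the proportional odds model, and for the Dirichlet process with doubly censored data.

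We settle these cases by one theorem, whose conditions are of the kind used for the NPMLE. It concerns the exact posterior of a fixed prior and requires no derivative of the true c.h.f. As in the likelihood theory, the Euclidean parameter lies in a compact set and the follow-up period is finite. Our convergence is in probability, whereas the conjugate results of Kim and Lee (2004) and Kim (2006) hold almost surely.

The starting point is Kim and Lee's decomposition of a conjugate posterior into nearly exponential jumps at the observed times and a negligible remainder. We linearize the log likelihood in the c.h.f. at the true parameter. This produces a process of exactly their type, with a weighted risk set in place of the number at risk. The actual posterior has a density with respect to this process, and the density is asymptotically the exponential of a quadratic form. The main difficulty is to prove that it is uniformly integrable. Our argument for this follows the idea of Bolthausen's (1986) Laplace method in Banach spaces. Distant parameters are removed by a volume computation combined with the compactness argument of Wald (1949).

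Section 2 describes the models and the posterior distribution. Section 3 states the Bernstein–von Mises theorem and applies it to four examples. Section 4 exhibits priors for which it fails. The main proof is in Section 5.

**2. Survival models and priors with independent increments.** Let $D_n=(O_1,\dots,O_n)$ be i.i.d. copies of an observation $O$ with law $P_0$. Part of $O$ is a finite set of exactly observed times in $[0,\tau]$, with counting measure $N_O$. The parameter is $\xi=(\theta,\Lambda)$. Here $\theta$ lies in a compact set $\Theta\subset\mathbb R^p$, with $p=0$ allowed, and $\Lambda$ is a finite measure on $[0,\tau]$. We identify measures with their distribution functions.

Since the prior on $\Lambda$ is discrete, Bayes' formula involves the probability of the observed times. We assume that, up to a factor free of $\xi$, it is

$$
e^{m(\xi;O)}\prod_{t\in N_O}\Lambda\{t\}. \tag{1}
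$$

For instance, if the survival function is $e^{-\Lambda}$, a death at $t$ has probability $e^{-\Lambda(t-)}-e^{-\Lambda(t)}$. This is (1) with $m=\log\int_0^1e^{-\Lambda(t-)-u\Lambda\{t\}}du$, which equals $-\Lambda(t)$ when $\Lambda$ is continuous at $t$.

A priori, $\theta$ has density $\pi$ and is independent of $\Lambda$. The law $\Pi$ of $\Lambda$ is that of a pure jump process with independent increments and Lévy measure

$$
\nu(dt,dx)=x^{-1}g_t(x)\,dx\,\alpha(dt),\qquad t\in[0,\tau],\ x>0, \tag{2}
$$

where $\alpha$ is finite and atomless. Write $\mathbb P_n$ for the sample average, and let $t_1<\dots<t_q$ be the pooled exact times, assumed distinct. The posterior distribution is the normalization of the measure $\mathcal N_n$ on pairs $(\theta,\Lambda)$ induced by

$$
e^{n\mathbb P_nm(\theta,\Lambda)}\,\pi(\theta)\,d\theta\;\Pi(d\Lambda')\prod_{j=1}^qg_{t_j}(x_j)\,dx_j,
\qquad \Lambda=\Lambda'+\sum_{j=1}^qx_j\delta_{t_j}. \tag{3}
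$$

This is the usual Palm formula for the posterior [Lo and Weng (1989), James (2005)]. It follows by writing the expected sum over $q$ distinct atoms of $\Lambda$ as an integral with respect to $\nu^q$.

Let $\mathbb D=\mathbb R^p\times D[0,\tau]$, with norm $\|(h,H)\|=|h|+\sup_t|H(t)|$ and the ball $\sigma$-field. Let $\mathbb D_0$ be the subspace on which $H$ is continuous and $H(0)=0$. All functions and forms below are assumed jointly measurable. The true parameter is $\xi_0=(\theta_0,\Lambda_0)$.

CONDITION C1. The point $\theta_0$ is interior to $\Theta$. The function $\Lambda_0$ is continuous and strictly increasing, with $\Lambda_0(0)=0$. The measure $N_O$ has no multiple points, and $\mu=\mathrm EN_O$ is absolutely continuous with respect to $\Lambda_0$.

CONDITION C2. There are a vector $s_O$, a function $a_O$, a symmetric bilinear form $B_O$ on $\mathbb D$ and a variable $b(O)$ with $\mathrm Eb^2<\infty$ such that, for $z=(h,H)=\xi-\xi_0$ in a fixed ball about zero,

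$$
\Big|m(\xi;O)-m(\xi_0;O)-h^Ts_O+\int a_O\,dH-\tfrac12B_O(z,z)\Big|\le b(O)\|z\|^3. \tag{4}
$$

Each of $N_O(\tau)$, $|s_O|$, $\|B_O\|$, $\sup|a_O|$ and the total variation of $a_O$ is at most $b(O)$. Also $\mathrm E|m(\xi_0;O)|<\infty$, and $a=\mathrm Ea_O$ satisfies $a_*=\inf_ta(t)>0$.

CONDITION C3. For each $\xi$ and almost every $O$, the function $m(\cdot;O)$ is upper semicontinuous at $\xi$ for weak convergence of measures. There are integrable $b'(O)$ and $c(O)\ge0$, with $\mathrm Ec>0$, such that for all $\xi$

$$
m(\xi;O)\le b'(O)-c(O)\log\{1+\Lambda(\tau)\}+\sum_{t\in N_O}\log\int_0^1\frac{du}{1+\Lambda(t-)+u\Lambda\{t\}}. \tag{5}
$$

CONDITION C4. For every $\xi\ne\xi_0$,

$$
\mathcal K(\xi)=\mathrm E\{m(\xi;O)-m(\xi_0;O)\}+\int\log\frac{d\Lambda}{d\Lambda_0}\,d\mu<0,
$$

where $d\Lambda/d\Lambda_0$ is the density of the absolutely continuous part of $\Lambda$.

Differentiate $\mathcal K$ along $\xi_\varepsilon=(\theta_0+\varepsilon h,(1+\varepsilon f)\Lambda_0)$, with $f$ bounded. Condition C4 then gives $\mathrm Es_O=0$ and $d\mu=a\,d\Lambda_0$.

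Let $\mathbb H=\mathbb R^p\times L^2(\mu)$, and identify $v=(h,f)\in\mathbb H$ with $(h,\int_0^\cdot f\,d\Lambda_0)\in\mathbb D_0$. With $B=\mathrm EB_O$, the score and the information form are

$$
U_O(v)=h^Ts_O+\int f\,dN_O-\int fa_O\,d\Lambda_0,\qquad I(v,v')=\int ff'\,d\mu-B(v,v').
$$

CONDITION C5. $I(v,v)>0$ for every nonzero $v\in\mathbb H$.

In the Cox model, $a$ is the expected weighted risk set, so $a_*>0$ is the usual requirement that some subjects remain at risk at $\tau$. Inequality (5) is a version of a condition of Zeng and Lin (2010). In a correctly specified model, Condition C4 is identifiability, and one has the information identity

$$
\mathrm EU_O(v)^2=I(v,v)\qquad\text{for all }v=(h,f)\text{ with }f\text{ bounded}. \tag{6}
$$

Both facts are proved in Lemma 5.

**3. Bernstein–von Mises theorem.** The conditions on the prior are the following.

CONDITION A1. $g^*=\sup_{t,x}g_t(x)<\infty$ and $\nu([0,\tau]\times[1,\infty))<\infty$.

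CONDITION A2. For a bounded measurable function $\kappa$,

$$
\sup_t|g_t(x)-1-\kappa(t)x^{1/2}|=o(x^{1/2})\qquad\text{as }x\downarrow0.
$$

CONDITION A3. The density $\pi$ is continuous and positive at $\theta_0$, and $\Lambda_0\ll\alpha$.

The normalization $g_t(0)=1$ is harmless, because a function of $t$ can be absorbed into $\alpha$. A Hölder condition of order greater than $1/2$ at zero, as in Kim and Lee (2004), gives $\kappa=0$. The gamma process has $g_t(x)=e^{-c(t)x}$. The beta process, expressed through minus the logarithm of the survival function, has $g_t(x)=xe^{-c(t)x}/(1-e^{-x})$. Both satisfy Conditions A1 and A2 with $\kappa=0$ when $c(\cdot)$ is bounded away from zero and infinity.

Some notation is needed. By Lemma 6, $I$ is an inner product equivalent to that of $\mathbb H$. Hence each bounded linear functional $\ell$ on $\mathbb D$ has a representer $v_\ell=(h_\ell,f_\ell)$, defined by $I(v_\ell,v)=\ell(v)$ for $v\in\mathbb H$. Let $\mathbb G$ be the centered Gaussian element of $\mathbb D_0$ with $\mathrm E\,\ell(\mathbb G)^2=I(v_\ell,v_\ell)$. It is constructed in Lemma 7.

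For $(S,H)\in\mathbb D$, put $\Delta(S,H)=(0,H)+d$, where $d\in\mathbb H$ solves

$$
I(d,v)=h^TS+B((0,H),v)\qquad\text{for all }v=(h,f)\in\mathbb H.
$$

The map $\Delta$ is linear and continuous. Define

$$
S_n=\sqrt n\,\mathbb P_ns_O,\qquad
Y_n(t)=\sqrt n\,\mathbb P_n\Big\{N_O(t)-\int_0^ta_O\,d\Lambda_0\Big\},\qquad
H_n(t)=\int_0^t\frac{dY_n}{a},
$$

and let $\Delta_n=\Delta(S_n,H_n)$. With $\bar\kappa=\frac12\Gamma(3/2)\kappa$, define $v_\kappa\in\mathbb H$ by

$$
I(v_\kappa,v)=\int\bar\kappa\,a^{1/2}f\,d\Lambda_0\qquad\text{for all }v=(h,f)\in\mathbb H. \tag{7}
$$

Let $\bar\xi_n$ be the posterior mean. We write $\mathcal L(\,\cdot\mid D_n)\Rightarrow\mathbb G$ if the posterior expectation of every bounded Lipschitz measurable function converges in probability to its expectation under $\mathbb G$.

THEOREM 1. *Under Conditions C1–C5 and A1–A3:*

(i) $\mathcal L(\sqrt n(\xi-\xi_0)-\Delta_n-v_\kappa\mid D_n)\Rightarrow\mathbb G$*, and the Euclidean component converges in total variation, in probability;*

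(ii) $\|\sqrt n(\bar\xi_n-\xi_0)-\Delta_n-v_\kappa\|\to0$ *in probability;*

(iii) $\Delta_n$ *converges weakly to a centered Gaussian element of* $\mathbb D_0$*. For every bounded measurable linear* $\ell$*, the function* $f_\ell$ *is bounded and* $\ell(\Delta_n)=\sqrt n\,\mathbb P_nU_O(v_\ell)+o_P(1)$.

The proof is in Section 5. In outline, the conjugate process obtained by linearization behaves on the $\sqrt n$ scale like a Brownian motion with variance function

$$
V(t)=\int_0^t\frac{d\Lambda_0}{a}.
$$

The prior affects only its centering, and does so only through $\kappa$. The rest of the likelihood contributes the factor $\exp\{h^TS_n+B(z,z)/2\}$. Multiplying the Brownian law by this factor changes its precision form from $\int f^2d\mu$ to $I$.

THEOREM 2 (Bernstein–von Mises theorem). *Assume Conditions C1–C5, identity (6), and Conditions A1–A3 with* $\kappa=0$*. Then*

$$
\mathcal L(\sqrt n(\xi-\bar\xi_n)\mid D_n)\Rightarrow\mathbb G
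\qquad\text{and}\qquad
\sqrt n(\bar\xi_n-\xi_0)\xrightarrow{d}\mathbb G
$$

*in* $\mathbb D$*. The first convergence holds in total variation for* $\theta$.

PROOF. Parts (i) and (ii) of Theorem 1 give the first statement. By part (iii) and (6), the Gaussian limit of $\Delta_n$ has the covariance of $\mathbb G$. Since $v_\kappa=0$, part (ii) gives the second statement. □

COROLLARY 1. *Under the conditions of Theorem 2, let* $\Phi$ *take values in* $\mathbb R^k$ *or* $D[0,\tau]$ *and be Fréchet differentiable at* $\xi_0$*, with* $\dot\Phi(\mathbb G)$ *not identically zero. A norm ball centered at* $\Phi(\bar\xi_n)$ *with posterior probability* $1-\varepsilon$ *contains* $\Phi(\xi_0)$ *with probability tending to* $1-\varepsilon$.

PROOF. By the delta method, the posterior law of $\sqrt n\{\Phi(\xi)-\Phi(\bar\xi_n)\}$ and the sampling law of $\sqrt n\{\Phi(\bar\xi_n)-\Phi(\xi_0)\}$ both converge to that of $\dot\Phi(\mathbb G)$. The norm of a nonzero centered Gaussian element of a separable space has a continuous distribution. □

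REMARK. By Theorem 1(iii) and (6), the posterior mean has the efficient influence function. It may therefore be replaced by any asymptotically efficient estimator, in particular by the NPMLE wherever the papers cited in Section 1 apply. We do not use their results.

We now turn to specific models. Consider a cluster of $K$ individuals with covariates $Z$, whose support is compact. Given $Z$, let $(\epsilon_1,\dots,\epsilon_K)$ have joint survival function $\Psi_\theta(y;Z)$ on $[0,\infty)^K$. The survival times are

$$
X_l=\inf\{t\le\tau:\Lambda(t)\ge\epsilon_l\},\qquad \inf\emptyset=\infty.
$$

The censoring times $C_l\in(0,\tau]$ are independent of the $\epsilon_l$ given $Z$. We observe $Z$, the times $T_l=\min(X_l,C_l)$ and the set $J=\{l:X_l\le C_l\}$. Put $\psi^J_\theta=(-1)^{|J|}(\prod_{l\in J}\partial_{y_l})\Psi_\theta$. The exact likelihood is (1) with

$$
m(\xi;O)=\log\int_{[0,1]^J}\psi_\theta^J(y(u);Z)\,du, \tag{8}
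$$

where $y_l(u)=\Lambda(T_l-)+u_l\Lambda\{T_l\}$ for $l\in J$ and $y_l(u)=\Lambda(T_l)$ otherwise.

CONDITION T1. The probability $\Pr(C_1=\dots=C_K=\tau\mid Z)$ is bounded away from zero, and no $C_l$ has an atom in $(0,\tau)$.

CONDITION T2. Each $\psi^J_\theta(y;z)$ is positive and jointly continuous. For $\theta$ near $\theta_0$, it has three jointly continuous derivatives in $(\theta,y)$. For some constants $M,c>0$,

$$
\psi_\theta^J(y;z)\le M\prod_{l\in J}(1+y_l)^{-1},\qquad \Psi_\theta(u,\dots,u;z)\le M(1+u)^{-c}.
$$

CONDITION T3. The function $(t,z)\mapsto\Psi_\theta(\Lambda(t_1),\dots,\Lambda(t_K);z)$ agrees with its true value only at $\xi=\xi_0$. Its derivative at $\xi_0$ in a nonzero direction of $\mathbb D_0$ is not identically zero.

THEOREM 3. *Let* $\theta_0$ *be interior to* $\Theta$*, and let* $\Lambda_0$ *be continuous and strictly increasing from zero. Then Conditions T1–T3 imply Conditions C1–C5 and (6). Thus Theorem 2 holds for every prior satisfying Conditions A1–A3 with* $\kappa=0$.

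The proof and the remaining verifications for the examples are in Appendix A. In all examples, $\theta_0$ and $\Lambda_0$ are as in Theorem 3.

EXAMPLE 1 (Shared frailty models). Given a frailty $w$ with mean 1 and variance $\gamma$, let the members of a cluster be independent with survival functions $\exp\{-wr_l\Lambda(t)\}$, where $r_l=e^{\beta^TZ_l}$. Then $\theta=(\beta,\gamma)$ and $\Psi_\theta=\phi_\gamma(\sum_lr_ly_l)$, where $\phi_\gamma$ is the Laplace transform of $w$. Let $w$ be gamma, inverse Gaussian or lognormal, with $\gamma$ in a compact subinterval of $(0,\infty)$.

These laws are smooth in $\gamma$, have all moments, and satisfy $\sup_\gamma\mathrm Ew^{-c}<\infty$ for small $c>0$. Since

$$
\psi_\theta^J=\mathrm E\Big[e^{-w\sum_lr_ly_l}\prod_{l\in J}wr_l\Big]
\qquad\text{and}\qquad (1+y)xe^{-xy}\le1+x,
$$

Condition T2 holds. Condition T3 holds if $\operatorname{Cov}(Z_1)$ is nonsingular and either $K\ge2$ or $\beta_0\ne0$. Under Condition T1, the Bernstein–von Mises theorem therefore holds jointly for the regression coefficients, the frailty variance and the baseline c.h.f.

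EXAMPLE 2 (Linear transformation models). Let $K=1$ and $\Psi_\beta=\phi(e^{\beta^Tz}y)$. Here $\phi$ is a known survival function with four continuous derivatives on $[0,\infty)$. Suppose that $\phi'<0$, that $(1+s)\phi'(s)$ is bounded, and that $\phi(s)=O(s^{-c})$. Then Condition T2 holds, and Condition T3 holds when $\operatorname{Cov}(Z)$ is nonsingular. This includes the proportional odds model, $\phi(s)=1/(1+s)$, and the logarithmic and Box–Cox families.

EXAMPLE 3 (Recurrent events). Let $w$ be a gamma frailty as in Example 1, independent of a covariate path $Z(\cdot)$ and a follow-up time $C$ satisfying Condition T1. Given these, let $N_O$ be Poisson with mean measure $w1\{t\le C\}e^{\beta^TZ(t)}\Lambda(dt)$. Suppose that the paths of $Z$ have uniformly bounded supremum and variation. Suppose also that, for each $t$, the path is almost surely continuous at $t$ and $\operatorname{Cov}Z(t)$ is nonsingular. Then Conditions C1–C5 and (6) hold, so Theorem 2 applies.

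EXAMPLE 4 (Doubly censored and partly interval-censored data). Let $X$ have a continuous, strictly increasing distribution function $F_0$ on $[0,\tau]$. Independently of $X$, the interval $[0,\tau]$ is divided at random into a set $\mathcal E$ and finitely many intervals. We observe $X$ if $X\in\mathcal E$, and otherwise the interval $A$ that contains it. Double censoring is the case $\mathcal E=(L,R]\cap[0,\tau]$.

Suppose that $\inf_t\Pr(t\in\mathcal E)>0$, that $F_0(A)$ is bounded away from zero, and that no fixed $t\in(0,\tau)$ is an endpoint with positive probability. An interval reaching $0$ or $\tau$ is taken to contain that point. Give $F$ a Dirichlet process prior with atomless base measure $\alpha\gg F_0$, and let $\bar F_n$ be its posterior mean. Then the posterior law of $\sqrt n(F-\bar F_n)$ and the sampling law of $\sqrt n(\bar F_n-F_0)$ converge in $D[0,\tau]$ to the same centered Gaussian process.

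**4. An example: a biased regression coefficient.** The requirement $\kappa=0$ in Theorem 2 cannot be replaced by a Hölder condition of order $1/2$. For bounded measurable $\kappa\ge0$, consider the perturbed gamma process

$$
\nu(dt,dx)=x^{-1}\{1+\kappa(t)x^{1/2}\}e^{-x}\,dx\,\alpha(dt). \tag{9}
$$

THEOREM 4. *Assume Conditions C1–C5, identity (6) and Condition A3, and let the prior be (9). Then:*

(i) $\mathcal L(\sqrt n(\xi-\bar\xi_n)\mid D_n)\Rightarrow\mathbb G$*, but* $\sqrt n(\bar\xi_n-\xi_0)\xrightarrow{d}\mathbb G+v_\kappa$*. Moreover,* $v_\kappa\neq0$ *unless* $\kappa=0$ *almost everywhere with respect to* $\Lambda_0$.

(ii) *Let* $\ell(h,H)=h_i$*, and let* $\zeta$ *be standard normal. The equal-tailed credible interval for* $\theta_i$ *with level* $\Pr(|\zeta|\le x)$ *has limiting coverage* $\Pr(|\zeta+\vartheta|\le x)$*, where*

$$
\vartheta=I(v_\ell,v_\ell)^{-1/2}\int\bar\kappa\,a^{1/2}f_\ell\,d\Lambda_0 .
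$$

REMARK 1. The interval undercovers whenever $\vartheta\ne0$. This happens for some $\kappa$ unless $f_\ell=0$, that is, unless ignorance of $\Lambda$ costs no information about $\theta_i$. In the Cox model with one nondegenerate covariate taking the values 0 and 1, $f_\ell$ is a negative multiple of $\mathrm E[Z1\{T\ge t\}e^{\beta_0Z}]/a(t)$. Every constant $\kappa>0$ then biases the regression coefficient downward.

REMARK 2. For right-censored data without covariates, $v_\kappa(t)=\int_0^t\bar\kappa\,a^{-1/2}d\Lambda_0$. When $\kappa=1$, this is the bias in Theorem 3(ii) of Kim and Lee (2004).

PROOF OF THEOREM 4. The prior satisfies Conditions A1 and A2. The limits in (i) follow from Theorem 1 as in the proof of Theorem 2. The right side of (7) vanishes for all $f$ only if $\kappa=0$ almost everywhere. Part (ii) follows from (i) and the identity $\ell(v_\kappa)=I(v_\kappa,v_\ell)$. □

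**5. Proof of Theorem 1.** Put $a_n=\mathbb P_na_O$, $B_n=\mathbb P_nB_O$, $N_n=\mathbb P_nN_O$ and $b_*=\mathrm Eb+1$. The letter $M$ denotes constants that may change from line to line. Statements not marked as holding in probability concern a fixed data sequence satisfying the laws of large numbers of Lemma 8(i).

Let $Q_n$ be the law of $\Lambda'+\sum_jx_j\delta_{t_j}$ when the terms are independent, $\Lambda'$ has Lévy measure $e^{-na_n(t)x}\nu(dt,dx)$, and $x_j$ has density proportional to $g_{t_j}(x)e^{-na_n(t_j)x}$. By exponential tilting of (3),

$$
\mathcal N_n(d\xi)=e^{\zeta_n}\exp\Big[n\mathbb P_n\{m(\xi)-m(\xi_0)\}+n\int a_n\,d(\Lambda-\Lambda_0)\Big]\pi(\theta)\,d\theta\,Q_n(d\Lambda), \tag{10}
$$

where

$$
\zeta_n=n\mathbb P_nm(\xi_0)+n\int a_n\,d\Lambda_0-\iint(1-e^{-na_n(t)x})\,\nu(dt,dx)+\sum_j\log\int g_{t_j}(x)e^{-na_n(t_j)x}dx .
$$

Conditions A1 and A2 and dominated convergence give, for $k=0,1,2$ and uniformly in $t$ as $r\to\infty$,

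$$
\int_0^\infty x^kg_t(x)e^{-rx}dx=r^{-k-1}\{\Gamma(k+1)+\kappa(t)\Gamma(k+\tfrac32)r^{-1/2}+o(r^{-1/2})\}. \tag{11}
$$

The double integral in $\zeta_n$ is $o(n)$ by dominated convergence. Hence

$$
\frac{\zeta_n+q\log n}{n}\to\zeta_\infty=\mathrm Em(\xi_0;O)+\mu(\tau)-\int\log a\,d\mu. \tag{12}
$$

Write $\mathrm E_Q$ for expectation under $Q_n$, and set

$$
\tilde H_n=\sqrt n(\mathrm E_Q\Lambda-\Lambda_0),\qquad W_n=\sqrt n(\Lambda-\mathrm E_Q\Lambda).
$$

For an integer $k$, choose $0=s_0<\dots<s_k=\tau$ such that every increment $V(s_l)-V(s_{l-1})$ equals $\sigma^2=V(\tau)/k$. If $H(0)=0$, let $H^{(k)}$ agree with $H$ at the $s_l$ and be linear in $V$ between them. Then $H^{(k)}=\int_0^\cdot f\,d\Lambda_0$ for a function $f$ with

$$
\int f^2d\mu=\sigma^{-2}\sum_l\{H(s_l)-H(s_{l-1})\}^2. \tag{13}
$$

LEMMA 1. $\Delta(S_n,\tilde H_n)=\Delta_n+v_\kappa+o_P(1)$*, and* $(S_n,\tilde H_n)$ *converges weakly to a limit in* $\mathbb D_0$.

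PROOF. We have $\mathrm E_Q\Lambda'(\tau)\le g^*\alpha(\tau)/(n\inf a_n)$. By (11), uniformly in $j$,

$$
\mathrm E_Qx_j=\frac1{na_n(t_j)}\Big\{1+\frac{\bar\kappa(t_j)}{\sqrt{na_n(t_j)}}+o(n^{-1/2})\Big\}.
$$

Summing over $j$ gives, uniformly in time,

$$
\tilde H_n=\int_0^\cdot\frac{dY_n}{a_n}+H_\kappa+o(1),\qquad H_\kappa=\int_0^\cdot\bar\kappa\,a^{-1/2}d\Lambda_0 .
$$

The functions $\varphi_n=1/a_n-1/a$ tend uniformly to zero and have bounded total variations. By inequality (19) of Appendix B,

$$
\sup_t\Big|\int_0^t\varphi_n\,dY_n\Big|\le M\sup|Y_n-Y_n^{(k)}|+2k\sup|\varphi_n|\sup|Y_n| .
$$

Let $n\to\infty$ and then $k\to\infty$. Lemma 8(ii) shows that the left side is $o_P(1)$. Thus $\tilde H_n=H_n+H_\kappa+o_P(1)$, and the weak convergence follows from the same lemma.

Finally, $(0,H_\kappa)\in\mathbb H$, and the definition of $\Delta$ gives

$$
I(\Delta(0,H_\kappa),v)=\int\bar\kappa\,a^{-1/2}f\,d\mu .
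$$

Comparison with (7) shows that $\Delta(0,H_\kappa)=v_\kappa$. □

Let $W$ be a Brownian motion with variance function $V$. For a given $k$, put

$$
R_l=\sup_{s_{l-1}\le t\le s_l}|W_n(t)-W_n(s_{l-1})| .
$$

The $R_l$ are independent under $Q_n$.

LEMMA 2. *Under* $Q_n$*,* $W_n$ *converges weakly to* $W$*. For each* $\eta>0$ *there is* $\delta_1>0$ *such that, for every* $k$ *and all large* $n$*,*

$$
Q_n(R_l\ge y)\le2\exp\Big\{-\frac{y^2}{2(1+\eta)\sigma^2}\Big\},\qquad 0\le y\le\delta_1\sigma^2\sqrt n. \tag{14}
$$

PROOF. Let $\psi_n(s)$ be the cumulant generating function of the increment of $W_n$ over a fixed interval $A$. Tilting by $s$ replaces $na_n$ by $na_n-s\sqrt n$ on $A$, and $\psi_n''(s)$ is the tilted variance. By (11), uniformly in $|s|\le a_*\sqrt n/2$,

$$
\psi_n''(s)=\{1+o(1)\}\int_A\{a_n(t)-s/\sqrt n\}^{-2}dN_n(t)+O(n^{-1}),
$$

where the last term comes from $\Lambda'$. Since $\int_Aa^{-2}d\mu=V(A)$, we get $\psi_n(s)\to V(A)s^2/2$ for each $s$. With independence of increments, this proves finite-dimensional convergence.

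There is also a $\delta_1$, depending only on $\eta$ and $a_*$, such that

$$
\psi_n(s)\le(1+\eta)V(A)s^2/2
$$

for $|s|\le\delta_1\sqrt n$ and large $n$. Doob's inequality with $s=\pm y/\{(1+\eta)\sigma^2\}$ gives (14). Taking $\eta=1$, we obtain

$$
\limsup_nQ_n\Big(\max_lR_l\ge y\Big)\le2k\exp[-ky^2/\{4V(\tau)\}].
$$

The right side tends to zero with $k$, which proves tightness. □

The next lemma is where positivity of the information replaces conjugacy. Let $c_0\in(0,1)$ be the constant of Lemma 6.

LEMMA 3. *There are nonrandom* $\varepsilon,\delta>0$ *and* $M<\infty$ *such that, for all large* $n$ *and all* $h\in\mathbb R^p$*, with* $y=(h,W_n)$*,*

$$
\mathrm E_Q\Big[\exp\{\tfrac12B_n(y,y)+\varepsilon\|y\|^2\};\ \sup|W_n|\le\delta\sqrt n\Big]\le Me^{-c_0|h|^2/4}.
$$

PROOF. Let $v=(h,W_n^{(k)})$, and let $\chi^2$ be the quantity (13) for $H=W_n$. Then

$$
\chi^2\le\sigma^{-2}\sum_lR_l^2,\qquad \|y-v\|\le2\max_lR_l,\qquad \|v\|^2\le2|h|^2+2V(\tau)\chi^2 .
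$$

Choose $\varepsilon$ such that $8\varepsilon\max\{1,V(\tau)\}\le c_0/4$. For large $n$ we have $\|B_n\|\le b_*$, and therefore

$$
\tfrac12B_n(y,y)+\varepsilon\|y\|^2\le\tfrac12B_n(v,v)+3\varepsilon\|v\|^2+M_\varepsilon\max_lR_l^2 .
$$

The constant $M_\varepsilon$ does not depend on $k$. For fixed $k$, the vector $v$ lies in a finite-dimensional subspace of $\mathbb D_0$. On this subspace, $\frac12B_n(v,v)\le\frac12B(v,v)+\varepsilon\|v\|^2$ for large $n$. Lemma 6 gives $B(v,v)\le(1-c_0)\chi^2-c_0|h|^2$. Combining these bounds,

$$
\tfrac12B_n(y,y)+\varepsilon\|y\|^2\le-\frac{c_0}{4}|h|^2+\lambda\sum_lR_l^2,\qquad \lambda=\frac{1-c_0/2}{2\sigma^2}+M_\varepsilon .
$$

Choose $\eta$ with $(1-c_0/2)(1+\eta)<1$. Next choose $k$ so large that $\lambda<1/\{2(1+\eta)\sigma^2\}$. Finally put $\delta=\delta_1\sigma^2/2$.

On the event in the lemma, every $R_l$ is at most $\delta_1\sigma^2\sqrt n$. Integration of (14) shows that

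$$
\mathrm E_Q\big[e^{\lambda R_l^2};\,R_l\le\delta_1\sigma^2\sqrt n\big]
$$

is bounded in $n$. Independence of the $k$ variables $R_l$ completes the proof. □

LEMMA 4. *For every* $\delta'>0$*, with probability 1,*

$$
\limsup_{n\to\infty}\frac1n\log\Big[n^q\int_{\|\xi-\xi_0\|>\delta'}\{1+\Lambda(\tau)\}\,\mathcal N_n(d\xi)\Big]<\zeta_\infty .
$$

PROOF. We first treat large values of $u=\log\{1+\Lambda(\tau)\}$. In (3), fix $\Lambda'$ and change variables from the $x_j$ to

$$
u_j=\log\frac{1+\Lambda(t_j)}{1+\Lambda(t_j-)} .
$$

The Jacobian is triangular, with diagonal entries $1+\Lambda(t_j)=x_j/(1-e^{-u_j})$. The integral in (5) at $t_j$ equals $u_j/x_j$. The product of these two factors is $u_j/(1-e^{-u_j})\le e^{u_j}$. Moreover, $\sum_ju_j\le u$.

Hence the region $r\le u<r+1$ contributes to the bracket in the lemma at most

$$
(ng^*)^q\,\frac{(r+1)^q}{q!}\exp\{n\mathbb P_nb'-rn\mathbb P_nc+2(r+1)\}.
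$$

We have $n^q/q!\le e^n$ and $q=O(n)$. For large $n$, uniformly in $r\ge1$, the contribution is therefore at most

$$
\exp[n\{M+M\log(r+1)-r\,\mathrm Ec/2\}].
$$

For a sufficiently large fixed $r_0$, the sum over integers $r\ge r_0$ is at most $e^{n(\zeta_\infty-1)}$.

The remaining parameters lie in the weakly compact set where $\Lambda(\tau)\le e^{r_0}$. Weak convergence to the continuous function $\Lambda_0$ is uniform. The closure of the remaining region therefore excludes $\xi_0$. By compactness, it suffices to prove the bound on some neighborhood $\mathcal V$ of each $\xi^*=(\theta^*,\Lambda^*)\ne\xi_0$.

Partition $[0,\tau]$ into intervals $A_1,\dots,A_k$ whose interior endpoints are not atoms of $\Lambda^*$. Given $\eta>0$, take $\mathcal V$ so small that $\Lambda(A_l)\le\Lambda^*(A_l)+\eta$ on $\mathcal V$ for every $l$. Let $q_l$ be the number of $t_j$ in $A_l$. The admissible vectors $(x_j)$ then have volume at most

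$$
\prod_l\frac{\{\Lambda^*(A_l)+\eta\}^{q_l}}{q_l!}.
$$

Since $g_t(x)\le1+Mx^{1/2}$, the Cauchy–Schwarz inequality gives

$$
\prod_jg_{t_j}(x_j)\le\exp\{M(qe^{r_0})^{1/2}\}=e^{o(n)}.
$$

By Stirling's inequality and the law of large numbers, the upper limit for $\mathcal V$ is at most

$$
\mathrm E\sup_{\xi\in\mathcal V}m(\xi;O)+\mu(\tau)+\sum_l\mu(A_l)\log\frac{\Lambda^*(A_l)+\eta}{\mu(A_l)}. \tag{15}
$$

Because $m\le b'$, Condition C3 and monotone convergence show that the first term decreases to $\mathrm Em(\xi^*;O)$ as $\mathcal V$ shrinks.

Along refining partitions with mesh tending to zero, the ratios $\Lambda^*(A_l)/\mu(A_l)$ converge $\mu$-almost everywhere to $d\Lambda^*/d\mu$, by martingale convergence. The positive parts of their logarithms are uniformly integrable, since the ratios are bounded in $L^1(\mu)$. By Fatou's lemma, the sum in (15) with $\eta=0$ has upper limit at most

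$$
\int\log\frac{d\Lambda^*}{d\Lambda_0}\,d\mu-\int\log a\,d\mu .
$$

Thus (15) can be made smaller than any number exceeding $\zeta_\infty+\mathcal K(\xi^*)$. Condition C4 completes the proof. □

PROOF OF THEOREM 1(i) AND (ii). Choose $\delta'\le\min\{\delta/2,\varepsilon/(8b_*)\}$ so small that (4) applies and $\pi$ is bounded on the $\delta'$-ball about $\xi_0$. Fix a data sequence for which Lemmas 2–4 hold. We first work along any subsequence on which $(S_n,\tilde H_n)$ converges to a point $(S,H)\in\mathbb D_0$.

Write

$$
z=\sqrt n(\xi-\xi_0)=(h,\tilde H_n+W_n),\qquad y=(h,W_n).
$$

By (4) and (10), on the set $\|z\|\le\delta'\sqrt n$ the measure $n^{p/2}e^{-\zeta_n}\mathcal N_n$ equals

$$
\pi(\theta_0+h/\sqrt n)\exp\{h^TS_n+\tfrac12B_n(z,z)+r_n(z)\}\,dh\,dQ_n, \tag{16}
$$

where $|r_n(z)|\le b_*\|z\|^3/\sqrt n$.

On this set, $\sup|W_n|\le\delta\sqrt n$ for large $n$. Since $S_n$ and $\tilde H_n$ are bounded and $|r_n(z)|\le\varepsilon\|z\|^2/8$, the exponent in (16) is at most

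$$
\tfrac12B_n(y,y)+\tfrac12\varepsilon\|y\|^2+M .
$$

By Lemma 3, the integral of $1+\|z\|$ under (16) over $\{\|y\|>\rho\}$ tends to zero as $\rho\to\infty$, uniformly in large $n$. For each $h$, the $Q_n$-integral of (16) is at most $Me^{-c_0|h|^2/4}$.

On bounded sets, the density in (16) is bounded and $r_n\to0$ uniformly. Also, $B_n(z_n,z_n)\to B(z,z)$ whenever $z_n\to z\in\mathbb D_0$. Apply Lemma 2 and the extended continuous mapping theorem for each fixed $h$, and then dominated convergence in $h$. It follows that (16), as a measure on $z$, converges weakly to the finite nonzero measure

$$
\pi(\theta_0)\exp\{h^TS+\tfrac12B(z,z)\}\,dh\,\Pr(W\in dw),\qquad z=(h,H+w). \tag{17}
$$

The marginal densities of $h$ converge in $L^1$.

In particular, the total mass of $\mathcal N_n$ is at least a constant times $n^{-p/2}e^{\zeta_n}$. By (12) and Lemma 4, the posterior integral of $1+\|z\|$ over $\{\|z\|>\delta'\sqrt n\}$ tends to zero exponentially fast.

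Apply Lemma 7 with $\ell(y)=h^TS+B((0,H),y)$. It shows that the normalization of (17) is the law of $\mathbb G+\Delta(S,H)$. Hence, along the subsequence, the posterior law of $z-\Delta(S_n,\tilde H_n)$ converges weakly to that of $\mathbb G$, and its Euclidean component converges in total variation.

Weak convergence to a separable limit is uniform over bounded Lipschitz balls, and $\|z\|$ is uniformly integrable. Applying this to truncated coordinate functions gives

$$
\|\mathrm E(z\mid D_n)-\Delta(S_n,\tilde H_n)\|\to0.
$$

It remains to remove the subsequence. Let $e_n$ be the error in any one of these conclusions. Given $\eta>0$, Lemma 1 provides a compact set $\mathcal C\subset\mathbb D_0$ and numbers $\rho_n\to0$ such that the events

$$
E_n=\{\operatorname{dist}((S_n,\tilde H_n),\mathcal C)\le\rho_n\}
$$

have probability at least $1-\eta$ for large $n$. Every infinite set of indices at which $E_n$ occurs contains a subsequence of the kind considered above. Therefore $e_n1_{E_n}\to0$ almost surely, and so $e_n\to0$ in probability. Lemma 1 now gives (i) and (ii). □

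PROOF OF THEOREM 1(iii). Weak convergence follows from Lemma 8(ii), because $\Delta$ is linear and continuous. By the definitions of $\Delta$ and $v_\ell$,

$$
\ell(\Delta_n)=h_\ell^TS_n+\ell'(H_n),\qquad \ell'(H)=\ell(0,H)+B(v_\ell,(0,H)).
$$

On continuous functions vanishing at zero, the Riesz theorem gives $\ell'(H)=\int\varphi\,dH$ for some $\varphi$ of bounded variation. For $H=\int_0^\cdot f\,d\Lambda_0$, the definition of $v_\ell$ gives $\ell'(H)=\int f_\ell f\,d\mu$. Thus $f_\ell=\varphi/a$ almost everywhere, and $f_\ell$ is bounded.

The bounded functional $\ell'(H)-\int\varphi\,dH$ vanishes on the support of the weak limit of $H_n$. Consequently

$$
\ell(\Delta_n)=h_\ell^TS_n+\int f_\ell\,dY_n+o_P(1)=\sqrt n\,\mathbb P_nU_O(v_\ell)+o_P(1).\qquad\square
$$

## APPENDIX A

**Verifying the conditions.** Let $P_\xi$ be the law of $O$ under $\xi$, and put

$$
L_\xi=e^{m(\xi;O)-m(\xi_0;O)}\prod_{t\in N_O}\frac{d\Lambda}{d\Lambda_0}(t).
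$$

LEMMA 5. *Assume Condition C1, and (4) with the bounds by* $b$ *stated in Condition C2. Suppose that* $b$ *has an exponential moment. Suppose also that* $L_\xi\,dP_0\le dP_\xi$ *for every* $\xi$*, with equality when* $\Lambda$ *is equivalent to* $\Lambda_0$*. Then:*

(i) $\mathcal K(\xi)<0$ *unless* $P_\xi=P_0$*;*

(ii) $d\mu=a\,d\Lambda_0$*, and (6) holds;*

(iii) *for bounded* $f$ *and any square integrable statistic* $T$*, the derivative of* $\mathrm E_{\xi_\varepsilon}T$ *at* $\varepsilon=0$ *is* $\mathrm E\{TU_O(v)\}$.

PROOF. By Jensen's inequality, $\mathcal K(\xi)=\mathrm E\log L_\xi\le\log\mathrm EL_\xi\le0$. Equality forces $L_\xi=1$ almost surely, and hence $P_\xi=P_0$.

Along the path $\xi_\varepsilon$ of Section 2, (4) gives

$$
L_{\xi_\varepsilon}=1+\varepsilon U_O(v)+\frac{\varepsilon^2}2\Big\{U_O(v)^2+B_O(v,v)-\int f^2dN_O\Big\}+O\big(|\varepsilon|^3(1+b)^3e^{M|\varepsilon|b}\big).
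$$

The left side has expectation 1, which proves (ii). Multiplication by $T$ proves (iii). □

In Theorem 3 and Example 3 we have $\mathrm E(\int f\,dN_O)^2\le M\int f^2d\Lambda_0$. Once $a_*>0$ is known, (6) therefore extends to all of $\mathbb H$ by continuity. Condition C5 then reduces to showing that $U_O(v)=0$ almost surely implies $v=0$.

PROOF OF THEOREM 3. Condition C1 holds because the $\epsilon_l$ have a joint density.

The function (8) is three times continuously differentiable in $\theta$ and in the finitely many values $\Lambda(T_l-)$ and $\Lambda(T_l)$. Taylor's theorem gives (4) with constant $b$ and

$$
a_O(t)=-\sum_l\partial_{y_l}\log\psi_{\theta_0}^J(\Lambda_0(T_1),\dots,\Lambda_0(T_K);Z)\,\big[1\{t\le T_l\}-\tfrac121\{t=T_l,\ l\in J\}\big].
$$

For a given $\Lambda$, almost surely each $T_l$ is either a censoring time equal to $\tau$ or a continuity point of $\Lambda$ in $(0,\tau)$. Hence $m(\cdot;O)$ is weakly continuous at $\xi$. Condition T2 gives (5), with $c(O)$ equal to $c$ when all members are censored at $\tau$ and to zero otherwise. This proves Condition C3.

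Under $P_\xi$, given $Z$ and the censoring times, failures of the members of $J$ at continuity points of $\Lambda$ have density $\psi_\theta^J(\Lambda(T_1),\dots,\Lambda(T_K);Z)$ with respect to $\prod_{l\in J}\Lambda(dT_l)$. So Lemma 5 applies. In particular, for $\Lambda_0$-almost every $t$,

$$
a(t)=\frac{d\mu}{d\Lambda_0}(t)=\sum_l\mathrm E\big[1\{C_l\ge t\}\,\psi_{\theta_0}^{\{l\}}(\Lambda_0(t)e_l;Z)\big],
$$

where $e_l$ is the $l$th unit vector. The right side is bounded away from zero. The function $a$ is continuous, because the $T_l$ have no atoms in $[0,\tau)$. Hence $a_*>0$.

Finally, consider the event that all censoring times equal $\tau$ and $X_l>t_l$ for every $l$. Given $Z$, its probability is a positive factor free of $\xi$ times

$$
\Psi_\theta(\Lambda(t_1),\dots,\Lambda(t_K);Z).
$$

We may include the censoring times in $O$, since this does not change the likelihood. Thus $P_\xi=P_0$ implies the equality in Condition T3. By Lemma 5(iii), extended to $\mathbb H$ by continuity, $U_O(v)=0$ implies that the derivative in Condition T3 vanishes. Conditions C4 and C5 follow. □

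*Condition T3 in Examples 1 and 2.* As in Elbers and Ridder (1982), we examine small times. Write $y=\Lambda_0(t)$, and set $t_1=t$ and $t_l=0$ for $l>1$. Equality of the survival functions gives $\Lambda(0)=0$ and

$$
\Lambda(t)/y\to e^{(\beta_0-\beta)^Tz_1}\qquad\text{as }t\downarrow0.
$$

The left side is free of $z_1$, so $\beta=\beta_0$. If $\gamma$ is known, this already gives $\Lambda=\Lambda_0$.

Otherwise we have $\phi_\gamma(r\Lambda(t))=\phi_{\gamma_0}(ry)$ for two different values of $r$. When $\beta_0\ne0$, take two values of $r_1$. When $K\ge2$, take $r_1$ and $r_1+r_2$. Since $\phi_\gamma(s)=1-s+(1+\gamma)s^2/2+o(s^2)$,

$$
\Lambda(t)=y+\tfrac12(\gamma-\gamma_0)ry^2+o(y^2)
$$

for both values. Therefore $\gamma=\gamma_0$, and then $\Lambda=\Lambda_0$.

Similarly, a vanishing derivative in the direction $(h_\beta,h_\gamma,H)$ gives

$$
H(t)=-h_\beta^Tz_1\,y+\tfrac12h_\gamma r_1y^2+o(y^2).
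$$

Hence $h_\beta=0$. The same two values of $r$ give $h_\gamma=0$, and the equation then reduces to $H=0$. □

*Example 3.* With $d=N_O(\tau)$,

$$
m=\sum_{t\in N_O}\beta^TZ(t)+\sum_{j<d}\log(1+j\gamma)-(\gamma^{-1}+d)\log\Big\{1+\gamma\int_0^Ce^{\beta^TZ}d\Lambda\Big\}.
$$

By (19), the integral is a bounded linear functional of $\Lambda$, with bounded derivatives in $\beta$. So (4) holds with $b=M(1+d)$, which has an exponential moment. Also $a_O(t)\ge M^{-1}1\{C=\tau\}$, so $a_*>0$.

The quantity in braces is at least $M^{-1}\{1+\Lambda(C)\}$. This gives (5) with $b'=M(1+d)\log(2+d)$ and with $c(O)$ a positive multiple of $1\{C=\tau\}$. The discontinuities of the integrand almost surely avoid the atoms of a given $\Lambda$, which gives weak continuity. The Poisson likelihood formula shows that Lemma 5 applies.

Given $Z$ and $C=\tau$, the process $N_O$ has mean measure $e^{\beta^TZ(t)}\Lambda(dt)$. Its total count has second factorial moment equal to $1+\gamma$ times the square of its mean. Since $\operatorname{Cov}Z(t)$ is nonsingular, the mean measure determines $(\beta,\Lambda)$. The factorial moment then determines $\gamma$.

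If $U_O(v)=0$, Lemma 5(iii) shows that the derivatives of both moments vanish. The first gives $h_\beta^TZ(t)+f(t)=0$ almost everywhere, so $h_\beta=0$ and $f=0$. The second gives $h_\gamma=0$. □

*Example 4.* Write $F=\Lambda/\Lambda(\tau)$, where $\Lambda$ is the gamma process with $g_t(x)=e^{-x}$. Then $F$ is independent of $\Lambda(\tau)$. Take $p=0$, $\Lambda_0=F_0$ and

$$
m(\Lambda;O)=1\{X\notin\mathcal E\}\log\Lambda(A)-\Lambda(\tau).
$$

The product of (1) over the sample is the likelihood of $F$ times $\Lambda(\tau)^ne^{-n\Lambda(\tau)}$. Under (3), therefore, $F$ has its actual posterior distribution and is still independent of $\Lambda(\tau)$. In particular, $\bar F_n=\bar\Lambda_n/\bar\Lambda_n(\tau)$.

Conditions C1–C3 follow directly from the assumptions, with

$$
a_O=1-\frac{1\{X\notin\mathcal E\}1_A}{F_0(A)},\qquad a(t)=\Pr(t\in\mathcal E),\qquad c(O)=1.
$$

For $\Lambda=sF$ with $s>0$, the function $\mathcal K$ equals $\log s-s+1$ minus the Kullback–Leibler divergence between the laws of $O$ under $F_0$ and $F$. Also $\mathcal K(0)=-\infty$. The exact observations identify $F$, so Condition C4 holds. Direct calculation gives

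$$
I(f,f)=\mathrm E\{\mathrm E(f(X)\mid O)^2\}\ge\int f^2d\mu,\qquad U_O(f)=\mathrm E(f(X)\mid O)-\int f\,dF_0,
$$

which proves Condition C5.

The derivative of $\Lambda\mapsto\Lambda(t)/\Lambda(\tau)$ at $F_0$ is $\ell(H)=H(t)-F_0(t)H(\tau)$. Its representer satisfies

$$
\int f_\ell\,dF_0=I(f_\ell,1)=\ell(F_0)=0.
$$

Hence (6) holds on the span of these representers. Theorem 1 and the delta method show that both laws in the example converge to that of $\mathbb G-F_0\,\mathbb G(\tau)$. □

## APPENDIX B

**Technical lemmas.**

LEMMA 6. *The form* $I$ *is bounded on* $\mathbb H$*, and for some* $c_0\in(0,1)$*,*

$$
I(v,v)\ge c_0\Big(|h|^2+\int f^2d\mu\Big).
$$

PROOF. The Cauchy–Schwarz inequality gives

$$
\Big|\int_s^tf\,d\Lambda_0\Big|^2\le\{V(t)-V(s)\}\int f^2d\mu.
$$

So the embedding of $\mathbb H$ in $\mathbb D_0$ is compact, and $I$ is bounded.

If the lower bound fails, there are unit vectors $v_k$ with $I(v_k,v_k)\to0$. A subsequence converges weakly in $\mathbb H$, and in the norm of $\mathbb D_0$, to some $v$. Lower semicontinuity gives $I(v,v)\le0$, so $v=0$ by Condition C5. Then $h_k\to0$, $B(v_k,v_k)\to0$ and $\int f_k^2d\mu\to1$. Thus $I(v_k,v_k)\to1$, a contradiction. □

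LEMMA 7. *Let* $\lambda$ *be the product of Lebesgue measure on* $\mathbb R^p$ *and the law of* $W$*. The measure* $e^{B(y,y)/2}\lambda(dy)$ *is finite, and its normalization is the law of* $\mathbb G$*. For every bounded linear* $\ell$*, the normalization of* $e^{\ell(y)+B(y,y)/2}\lambda(dy)$ *is the law of* $\mathbb G+v_\ell$.

PROOF. Finiteness follows from Lemmas 2 and 3 and Fatou's lemma.

The Cameron–Martin space of $W$ consists of the functions $\int_0^\cdot f\,d\Lambda_0$, with squared norm $\int f^2d\mu$. On $\mathbb H$, the continuous functional $y\mapsto\ell(y)+B(v_\ell,y)$ equals $\int f_\ell f\,d\mu$. It therefore does not depend on $h$, and it is the Wiener integral associated with $f_\ell$.

By the Cameron–Martin theorem, the translate of $\lambda$ by $v_\ell$ has $\lambda$-density

$$
\exp\Big\{\ell(y)+B(v_\ell,y)-\tfrac12\int f_\ell^2d\mu\Big\}.
$$

Hence the translate of $e^{B(y,y)/2}\lambda(dy)$ by $v_\ell$ is

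$$
\exp\{\ell(y)+\tfrac12B(y,y)-\tfrac12I(v_\ell,v_\ell)\}\,\lambda(dy). \tag{18}
$$

Comparing total masses shows that the normalized measure has Laplace functional $\exp\{I(v_\ell,v_\ell)/2\}$. It is thus the stated Gaussian law, and (18) gives the last assertion. □

A monotone function is a constant plus a mixture of indicators of intervals. Consequently, for $\varphi$ and $H$ of bounded variation,

$$
\sup_t\Big|\int_0^t\varphi\,dH\Big|\le2\{\sup|\varphi|+\operatorname{var}(\varphi)\}\sup|H|, \tag{19}
$$

where $\operatorname{var}$ denotes total variation. This inequality extends the integral continuously to all $H\in D[0,\tau]$, and the extension preserves continuity of $H$.

LEMMA 8. (i) *With probability 1:*

- $\sup|a_n-a|\to0$*;*
- $\operatorname{var}(a_n)$ *and* $\|B_n\|$ *are eventually at most* $b_*$*;*
- $B_n(z,z')\to B(z,z')$ *for all* $z,z'\in\mathbb D_0$*;*
- *for a given bounded measurable* $\varphi$*,* $\int_0^t\varphi\,dN_n\to\int_0^t\varphi\,d\mu$ *uniformly in* $t$.

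(ii) *Both* $(S_n,Y_n)$ *and* $(S_n,H_n)$ *converge weakly in* $\mathbb D$ *to centered Gaussian elements of* $\mathbb D_0$.

PROOF. The functions $a_O$ and $\int_0^\cdot\varphi\,dN_O$ are differences of monotone functions with integrable envelopes. The Glivenko–Cantelli argument therefore applies to them. The norm bounds follow from $\mathbb P_nb\to\mathrm Eb$. Convergence of $B_n$ holds on a countable dense subset of $\mathbb D_0$ by the law of large numbers, and extends by the bound on $\|B_n\|$.

For (ii), note that

$$
\mathrm E\{N_O(t)-N_O(s)\}^2\le\mathrm E\,b\{N_O(t)-N_O(s)\},
$$

and that $t\mapsto\mathrm E\,bN_O(t)$ is continuous and nondecreasing. The class $\{N_O(t)\}$ is therefore covered by $O(\varepsilon^{-2})$ brackets of $L^2$-size $\varepsilon$. The functions $\int_0^ta_O\,d\Lambda_0$ are Lipschitz in $\Lambda_0(t)$ with constant $b$, so they too have polynomial bracketing numbers.

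A class with finite bracketing entropy integral is Donsker [van der Vaart (1998), Theorem 19.5]. Both classes are $L^2$-continuous in $t$, so the limit has continuous paths. The processes are centered because $\mathrm Es_O=0$ and $d\mu=a\,d\Lambda_0$. The statement for $H_n$ follows from (19) with $\varphi=1/a$. □
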